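\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dD}{\operatorname{dDisc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}

\begin{document}

\begin{center}
{\bf\Large A convergent formula for the four-point fishnet amplitude and the $D=6$ box ladders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We sum the on-shell $D=6$ box ladders, which form the four-point amplitude of the $D=6$ fishnet CFT and determine the angular dependence of the $D=4$ one. The known all-loop expression leads to a spin sum that diverges for generic kinematics. We replace it by one integral over a circle and a geometrically convergent series, both bilinear in Legendre functions, and we derive this formula from the Feynman integrals. It gives every loop order at every angle without an ansatz. We deduce that the perturbation series in $g^4$ has radius of convergence $9/16$ and find its large order behaviour. We also obtain the fixed angle strong coupling asymptotics, which corrects the one in the literature.
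\end{abstract}

\tableofcontents

\section{Introduction}

Few scattering amplitudes above two dimensions are known as functions of both the coupling and the angle. The planar fishnet theories \cite{GK,KO} are natural candidates, because their simplest correlators are sums of ladder graphs that conformal symmetry diagonalises \cite{GKK}.

Korchemsky \cite{Kor} applied LSZ reduction to such a correlator in $D=4$. He wrote the double-trace amplitude as a sum over a spin $J$ and an integral over a spectral parameter, and found its Regge limit; see also the review \cite{CK}. Bork, Iakhibbaev, Muzhichkov and Sozinov \cite{BIMS} showed that the angular derivative of this amplitude is the amplitude of the $D=6$, $\omega=1$ model, and that it generates the on-shell $D=6$ box ladders. After the spectral integral is taken, however, the sum over $J$ diverges for generic kinematics. In \cite{BIMS} the ladders were therefore recovered from a conjectural Abel summation at one kinematic point, combined with an ansatz whose size grows exponentially with the loop order. A strong coupling formula was proposed there as well.

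The individual ladders are finite \cite{Kaz}. Panzer showed that they are polylogarithms and computed them through six loops \cite{Pan}. Closed sums are known for the off-shell $D=4$ ladders \cite{BD}. Exact Regge representations exist for fishnet correlators \cite{CHS,CS}. To our knowledge, no convergent formula at general angle has been given for the on-shell amplitude.

In this article we derive such a formula, eq.~(\ref{main}). We use the idea that an amplitude is the coefficient of a Landau, or bulk-point, singularity of a Lorentzian correlator. It comes from \cite{bulk} and was developed for CFTs and for flat space theories in \cite{GMP}. We prove the version that we need. We also borrow the double discontinuity \cite{CH}, the dimension shift of conformal blocks \cite{DO}, and the practice of identifying a conformal integral by its differential equation and single-valuedness \cite{SV}.

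Section 2 fixes the notation. Section 3 states and derives the formula. Section 4 treats weak coupling, at low and at large orders, and Section 5 treats strong coupling. Section 6 compares the results with earlier ones. Three appendices contain the technical parts of the proofs.

\section{The $D=6$ fishnet model and box ladders}

The model has the single-trace Lagrangian
\begin{equation}
\mathcal L=N_c\,{\rm tr}\left(\phi^*\partial^2\phi+\chi^*\partial^4\chi+(4\pi)^3g^2\phi^*\chi^*\phi\chi\right).
\end{equation}
Each of the two channels of its double-trace $\phi\phi\to\phi\phi$ amplitude is a sum of box ladders \cite{BIMS}. We assign Schwinger parameters $r_e$ to the $3l+1$ edges of the $l$-loop ladder. Its Symanzik polynomials satisfy $\mathcal F/\cU=sv_s+tv_t+\sum_ip_i^2v_i$ with all $v\ge0$, and the $t$-channel cut crosses all rungs. With Euclidean signs, the on-shell integral is
\begin{equation}\label{B}
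B^{(l)}(s,t)=\int_0^\infty\frac{\prod_edr_e}{\cU^3}\,e^{-sv_s-tv_t}=\frac{\cB^{(l)}(x)}{s},\qquad x=\frac ts .
\end{equation}
It converges for $s,t>0$ \cite{Kaz,Pan}, and $\cB^{(l)}$ is analytic for $x\notin(-\infty,0]$. One channel of the amplitude is $\cA/s$, where
\begin{equation}
\cA(x,\lambda)=\sum_{l\ge0}\lambda^{l+1}\cB^{(l)}(x),\qquad\lambda=g^4 .
\end{equation}

We write $P_a(x)$, $Q_a(x)$ for the Legendre functions of argument $1+2x=\cosh\xi$, and use their standard properties \cite{HTF}. They are eigenfunctions of
\begin{equation}
L_x=\partial_x\,p(x)\,\partial_x,\qquad p(x)=x(1+x),
\end{equation}
with eigenvalue $a(a+1)$. Put $\sigma_a=\sin^2\pi a$ and
\begin{equation}\label{R}
R_a=\frac2\pi\sigma_a\,(Q_a+Q_{-1-a})=\frac4\pi\sigma_aQ_a-\sin2\pi a\;P_a .
\end{equation}
The functions $P_a$, $R_a$, $\sigma_a$ are entire in $a(a+1)$. Let $M$ denote the continuation $x\to e^{2\pi i}x$ near $0$, and $M_\infty$ the continuation $x\to e^{-2\pi i}x$ near $\infty$. Then
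\begin{equation}\label{mon}
\begin{aligned}
M^{\pm1}P_a&=P_a,& M_\infty^{\pm1}P_a&=\cos2\pi a\,P_a\pm iR_a,\\
M^{\pm1}Q_a&=Q_a\mp i\pi P_a,& M_\infty^{\pm1}Q_a&=e^{\pm2\pi ia}Q_a,\\
M^{\pm1}R_a&=R_a\mp4i\sigma_aP_a,\quad& M_\infty^{\pm1}R_a&=\cos2\pi a\,R_a\pm i\sin^22\pi a\,P_a .
\end{aligned}
\end{equation}
The spectral equation of \cite{GKK,Kor} is the curve
\begin{equation}
\alpha\beta=\lambda,\qquad\alpha=a(a+1),\quad\beta=b(b+1).
\end{equation}
On this curve we define
\begin{equation}\label{Y}
\begin{gathered}
\varpi=d(\alpha+\beta)=(\alpha-\beta)\frac{d\alpha}{\alpha},\qquad
\cN=\sigma_a-\sigma_b=\sin\pi(a+b)\sin\pi(a-b),\\
\mathcal Y=\frac{R_aR_b-(1-\cos2\pi a\cos2\pi b)P_aP_b}{4\cN}.
\end{gathered}
\end{equation}
Thus $\mathcal Y$ is a single-valued meromorphic function of $\alpha\neq0$.

\section{The generating function of box ladders}

Our main result is the following. For $x\notin(-\infty,0]$ and $\lambda\notin[0,\infty)$,
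\begin{equation}\label{main}
\boxed{\;\cA=\frac{\partial}{\partial x}\Bigg[\,\frac1{2\pi i}\!\!\oint\limits_{|\alpha|=|\lambda|^{1/2}}\!\!\!\varpi\,\mathcal Y
+\frac2{\pi^3}\sum_{J=0}^\infty\sum_\pm j\,\sin^2\!\pi a\,\tan\pi a\;Q_aQ_b\Bigg]\;}
\end{equation}
In the sum $a=J/2+\mu_\pm$ and $b=J/2-\mu_\pm$, where $\re\mu_\pm>0$ and
\begin{equation}
4\mu_\pm^2=(J+1)^2+1\pm2\sqrt{(J+1)^2+4\lambda},\qquad
j=\frac{(J+1)(2a+1)(2b+1)}{2ab+J+1}.
\end{equation}
We first compute the ladders in position space. We then relate their Landau singularity to (\ref{B}), and finally evaluate that singularity.

\subsection{Ladders in position space}

The unamputated ladder with $r$ rungs is defined by
\begin{equation}\label{rec}
G_0=\frac1{x_{14}^4x_{23}^4},\qquad
G_r=\int\frac{d^6x_5\,d^6x_6}{\pi^6}\,\frac{G_{r-1}(x_5,x_6,x_3,x_4)}{x_{15}^4x_{26}^4x_{56}^4}.
\end{equation}
Write $G_r=\cG_r/(x_{12}^4x_{34}^4)$, and parametrise the cross ratios as
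\begin{equation}
U=\frac{x_{12}^2x_{34}^2}{x_{13}^2x_{24}^2}=\frac1{(1+x)(1+y)},\qquad
V=\frac{x_{14}^2x_{23}^2}{x_{13}^2x_{24}^2}=xy\,U .
\end{equation}
Euclidean configurations have $y=\bar x$. The region $\sqrt U+\sqrt V<1$ corresponds to $x>y>0$.

Until Section 3.4 we take $\lambda$ small and let $b$ be the root near $0$. The symbol $\Res_m$ means $(2\pi i)^{-1}\oint_{|a-m|=1/4}$. At each order in $\lambda$ it is the ordinary residue at $a=m$. For a power series $f(\beta)$ define
\begin{equation}
\Sigma_e[f]=\sum_{m\ge1}\Res_m\frac{\varpi fQ_a}{\cN},\qquad
\Sigma_o[f]=\sum_{m\ge1}\Res_m\frac{\varpi f\sin2\pi a\;Q_a}{\cN}.
\end{equation}
These series converge geometrically. Set
\begin{equation}
\Xi(x,y)=\pi\Sigma_e[R_b(y)](x)+\pi\Sigma_o[P_b(y)](x),\qquad F=\Xi(x,y)-\Xi(y,x).
\end{equation}
Appendix B proves that the integrals (\ref{rec}) converge and that
\begin{equation}\label{G}
\sum_{r\ge0}\lambda^r\cG_r=\cD F,\qquad
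\cD=\frac{1}{(x-y)^2}(L_x-L_y)-\frac{2}{(x-y)^3}\big(p(x)\partial_x+p(y)\partial_y\big).
\end{equation}
This is a conformal block expansion of the type obtained in \cite{KO,GKK}. By Appendix A, each coefficient $F_r$ of $F$ is a finite sum of products of functions of one variable that have only logarithmic singularities. Taking $x\to\infty$ and $y\to0$ in (\ref{G}), we get for some $k$
\begin{equation}\label{bound}
H_r:=U^{-2}\cG_r=O\big(V^{-1}|\log UV|^k\big),\qquad U,V\to0^+ .
\end{equation}

\subsection{The amplitude as a Landau singularity}

Let $\mathsf R_\pm$ be the continuation $(U,V)\to e^{\pm2\pi i}(U,V)$ from the region $x>y>0$. Put $\dD=\frac14(2-\mathsf R_+-\mathsf R_-)$ and $F_r^+=\dD F_r$. We show that
\begin{equation}\label{landau}
\cB^{(l)}(x)=\frac1{2\pi^2}\,\frac d{dx}F^+_{l+1}(x,x),\qquad x>0 .
\end{equation}

\paragraph{A positive representation.}
Give the four external lines of $G_{l+1}$ Schwinger parameters $r_i$. Gaussian integration gives
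\begin{equation}\label{schw}
G_{l+1}=\int\frac{\prod dr_e\prod dr_i}{\cU^3(\det\mathsf K)^3}\,e^{-\sum_{i<j}c_{ij}x_{ij}^2}=:\int d\nu(c)\,e^{-\sum_{i<j}c_{ij}x_{ij}^2}.
\end{equation}
Here $\mathsf K$ is the following quadratic form on currents with $I_4=-I_1-I_2-I_3$:
\begin{equation}
\mathsf K=\sum_i\varrho_iI_i^2+v_s(I_1+I_2)^2+v_t(I_1+I_4)^2,\qquad\varrho_i=r_i+v_i .
\end{equation}
The effective conductances $c_{ij}>0$ are the coefficients of its inverse. Taking cofactors,
\begin{equation}\label{XY}
X:=\frac{c_{12}c_{34}}{c_{13}c_{24}}-1=\frac{v_s}{c_{13}c_{24}\det\mathsf K},\qquad
Y:=\frac{c_{14}c_{23}}{c_{13}c_{24}}-1=\frac{v_t}{c_{13}c_{24}\det\mathsf K}.
\end{equation}
The integral (\ref{schw}) converges for small regular tetrahedra, hence for all positive $x_{ij}^2$, and it is conformally covariant there by analyticity. Write $c_{ij}=t_it_jC_{ij}$ with $C_{12}=1+X$, $C_{14}=1+Y$ and the other $C_{ij}=1$. Covariance and uniqueness of the Laplace transform give
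\begin{equation}
d\nu=d\rho(X,Y)\prod_it_i\,dt_i,
\end{equation}
where $\rho$ is a positive measure on $X,Y\ge0$.

The integral over the $t_i$ is a positive decreasing function of $U(1+X)$ and $V(1+Y)$. Hence (\ref{bound}) implies $\rho([0,X]\times[0,Y])=O(Y\log^kXY)$ at large $X,Y$. It follows that
\begin{equation}
\mathcal M=\int d\rho\,(1+X)^{-\delta_1}(1+Y)^{-\delta_2}
\end{equation}
converges and is bounded on $\re\delta_1=\frac14$, $\re\delta_2=\frac54$. On these contours Symanzik's formula \cite{Sym} gives
\begin{equation}\label{MB}
H_{l+1}=\frac12\int\frac{d\delta_1d\delta_2}{(2\pi i)^2}\,\mathcal M\,\Gamma(\delta_1)^2\Gamma(\delta_2)^2\Gamma(2-\delta_1-\delta_2)^2\,U^{-\delta_1}V^{-\delta_2}.
\end{equation}

The Gamma functions are bounded by a polynomial times $e^{-2\pi|\im(\delta_1+\delta_2)|}$. So $\mathsf R_\pm H_{l+1}$ exist as distributions, and $\dD$ inserts $\sin^2\pi(\delta_1+\delta_2)$ in (\ref{MB}). This replaces $\Gamma(2-\delta_1-\delta_2)^2$ by $\pi^2(\delta_1+\delta_2-1)^2/\Gamma(\delta_1+\delta_2)^2$. Let
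\begin{equation}
\Delta=(1-U-V)^2-4UV=U^2(x-y)^2,
\end{equation}
and let $\Delta_+^{-1/2}$ be $\Delta^{-1/2}$ restricted to $\sqrt U+\sqrt V<1$. In the variables $x,y$ its Mellin transform factorises and equals $\frac12[\Gamma(\delta_1)\Gamma(\delta_2)/\Gamma(\delta_1+\delta_2)]^2$. Therefore
\begin{equation}\label{conv}
\begin{gathered}
\dD H_{l+1}=\pi^2(1+U\partial_U+V\partial_V)^2\,\mathcal W,\\
\mathcal W=\int d\rho\;\Delta_+^{-1/2}\big(U(1+X),V(1+Y)\big).
\end{gathered}
\end{equation}
Near $\sqrt U+\sqrt V=1$ only small $X,Y$ contribute.

\paragraph{The measure near the origin.}
Let $\varphi(X,Y)$ and $\eta(c)$ be continuous with compact support, the latter inside $c_{ij}>0$. In $N\int d\nu\,\eta\,\varphi(NX,NY)$ use the $\varrho_i$ as variables and rescale $r_e\to r_e/N$. The factor $N$ cancels, since $\prod dr_e/\cU^3$ has degree one. The conditions $\varrho_i>v_i/N$ become $\varrho_i>0$ as $N\to\infty$.

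On the support of $\eta$ the $\varrho_i$ are bounded, and $\det\mathsf K$ and the $c_{ij}$ are bounded above and below. The integrand is thus dominated by a multiple of that of (\ref{B}), and we may take the limit inside. With $C=\sum_i1/\varrho_i$,
\[
\det\mathsf K\to C\prod_i\varrho_i,\qquad (NX,NY)\to C\,(v_s,v_t),\qquad t_i\to\frac1{\varrho_i\sqrt C}.
\]
Rescale $r_e\to r_e/C$ and use $C^{-4}\prod d\varrho_i/\varrho_i^3=2\prod t_idt_i$. The integral of $\eta$ then factors out, and we obtain
\begin{equation}\label{rho0}
\lim_{N\to\infty}N\int d\rho\;\varphi(NX,NY)=2\int\frac{\prod dr_e}{\cU^3}\,\varphi(v_s,v_t).
\end{equation}
By (\ref{B}) and homogeneity, the variable $sX+tY$ has the constant density $2B^{(l)}(s,t)$ in this limiting measure.

\paragraph{The singularity.}
Let $(U_0,V_0)$ be the point $y=x$, and set $U=U_0e^{-u/N}$, $V=V_0e^{-v/N}$. Then $N\Delta\to su+tv$, with $s=4x/(1+x)^3$ and $t=xs$. By (\ref{rho0}),
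\[
N^{1/2}\mathcal W\to4B^{(l)}(s,t)\,(su+tv)_+^{1/2}
\]
as a distribution in $u,v$. Insert this in (\ref{conv}) and restrict to $su+tv>0$. The leading term is
\begin{equation}
\dD H_{l+1}\simeq-\pi^2(s+t)^2B^{(l)}\Delta^{-3/2}=-\frac{4\pi^2x}{1+x}\,\cB^{(l)}(x)\,\Delta^{-3/2}.
\end{equation}
Inside $\sqrt U+\sqrt V<1$ the paths $\mathsf R_\pm$ meet neither $\Delta=0$ nor $UV=0$. There the distribution is the analytic function $U^{-2}\cD F^+_{l+1}$. By (\ref{G}) its leading term is $-\frac{2x}{1+x}\Delta^{-3/2}\frac d{dx}F^+_{l+1}(x,x)$. Comparing the two expressions proves (\ref{landau}).

\subsection{The double discontinuity}

For $x\gg1\gg y$, the operation $\mathsf R_\pm$ acts as $M_\infty^{\pm1}$ on $x$ and as $M^{\pm1}$ on $y$. In $\Xi(x,y)$ it may be applied term by term. Under the residues $\sigma_a$ can be replaced by $\sigma_b$, so (\ref{mon}) gives
\begin{equation}
\dD\Xi(x,y)=\Theta(x,y):=\pi\Sigma_e[\sigma_bR_b(y)](x)-\pi\Sigma_o[\sigma_bP_b(y)](x).
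\end{equation}

In $\Xi(y,x)$, continuing term by term would turn $Q_a$ into the growing function $P_a$ and produce a divergent series. Appendix A shows that the true monodromies, at every positive order in $\lambda$, are
\begin{equation}\label{lemma}
\begin{aligned}
M^{\pm1}\Sigma_e[f]&=\Sigma_e[f]\pm i\pi\Res_0\frac{\varpi fP_a}{\cN},\\
M^{\pm1}\Sigma_o[f]&=\Sigma_o[f]\mp4i\Sigma_e[\sigma_bf]\mp i\pi\Res_0\frac{\varpi fR_a}{\cN}-2\pi\Res_0\,\varpi fP_a .
\end{aligned}
\end{equation}
In the next two formulas, functions with index $a$ have argument $y$ and those with index $b$ have argument $x$. Combining (\ref{lemma}) with (\ref{mon}),
\begin{align}
\frac{\mathsf R_++\mathsf R_-}{2\pi}\,\Xi(y,x)&=\Sigma_e[(\cos2\pi b+4\sigma_b)R_b]+\Sigma_o[\cos2\pi b\,P_b]\nonumber\\
&\quad+\pi\Res_0\,\varpi\,\frac{R_aR_b-(\sin^22\pi b+2\cN\cos2\pi b)P_aP_b}{\cN}.
\end{align}
The last fraction equals $4\mathcal Y$. Hence
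\begin{equation}
F^+=\Theta(x,y)+\Theta(y,x)+2\pi^2\Res_0\,\varpi\mathcal Y .
\end{equation}
With (\ref{landau}) this gives the weak coupling form of the result:
\begin{equation}\label{weak}
\boxed{\;\cA=\frac{\partial}{\partial x}\Bigg[\Res_0\,\varpi\mathcal Y+\frac1\pi\sum_{m\ge1}\Res_m\frac{\varpi\,\sigma_b\,Q_a\,(R_b-\sin2\pi a\;P_b)}{\cN}\Bigg]\;}
\end{equation}
The right side vanishes at $\lambda=0$. It is analytic for small $|\lambda|$ and $x\notin(-\infty,0]$. So the ladder series converges there, and (\ref{weak}) extends from $x>0$ to the cut plane.

\subsection{Finite coupling}

Using $a\to-1-a$ and $b\to-1-b$, every zero of $\cN$ can be written as $a,b=J/2\pm\mu$ with an integer $J\ge-1$. For $J=-1$ we have $\alpha=\beta$, and $\varpi$ cancels the zero. For $J\ge0$ we have $|\alpha|>|\beta|$ exactly when $\re\mu>0$. Equality $|\alpha|=|\beta|$ requires $\re\mu=0$, and then
\begin{equation}\label{thr}
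\lambda=|a(a+1)|^2\ge\frac{J^2(J+2)^2}{16}.
\end{equation}
At these zeros $\varpi=j\,d(a+b)$ and $\Res(\varpi/\cN)=j/(\pi\sin2\pi a)$. By (\ref{R}), the residue of the second form in (\ref{weak}) is the summand $\mathcal T$ of (\ref{main}). The same relation gives
\begin{equation}\label{W}
\mathcal T-\Res\varpi\mathcal Y=W_J:=\frac{j\sigma_a}{\pi^2}\big(P_aQ_{a-J-1}-Q_aP_{a-J-1}\big).
\end{equation}
The bracket equals $1/a$ for $J=0$, and $(1+2x)\big(\frac1a+\frac1{a-1}\big)$ for $J=1$.

For small $\lambda$ the circles with $m\ge1$ enclose all zeros with $\re\mu>0$ except one, which has $J=0$ and $a\approx0$. We cross this zero when we shrink $|a|=\frac14$ to $|\alpha|=|\beta|$. The brackets in (\ref{main}) and (\ref{weak}) therefore differ by $W_0$, which does not depend on $x$. This proves (\ref{main}) for small $\lambda$.

It remains to check analyticity for $\lambda\notin[0,\infty)$. By (\ref{thr}) no pole meets the circle. In the sum, $\sigma_a$ cancels the poles of $Q_b$. The poles of $\tan\pi a$ occur at $\lambda>0$, or at $b=-\frac12$ where $j$ vanishes. The two terms with given $J$ are residues in $\mu$ at zeros of $\alpha\beta-\lambda$, so their sum stays regular when $\mu_+=\mu_-$. At large $J$, $b$ lies within $O(J^{-2})$ of $0$ or $-1$, and the terms are $O(J^{-7/2}e^{-J\re\xi})$, locally uniformly. This completes the derivation.

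We have thus established the following.
\begin{itemize}
\item Eq.~(\ref{main}) is the analytic continuation of the sum of ladders, and its series converges geometrically.
\item The $l$-loop ladder at any $x$ is the coefficient of $\lambda^{l+1}$ in (\ref{weak}).
\item By the relation of \cite{BIMS}, the bracket in (\ref{main}) is one channel of the $D=4$ amplitude, up to normalisation and a term independent of the angle.
\end{itemize}

\section{The amplitude at weak coupling}

\subsection{Low orders}

As a check we expand (\ref{weak}) through one loop. Let $\tau_a=\pi^{-1}\tan\pi a$, $P_a=\sum p_k\alpha^k$ and $u(\alpha)=\tau_aP_a-2\tau_a^2Q_a=\sum u_k\alpha^k$. Then
\begin{equation}
\mathcal Y=\frac{u(\alpha)u(\beta)-\frac12(\tau_a^2+\tau_b^2)P_aP_b}{\tau_a^2-\tau_b^2}.
\end{equation}
Expand $(\alpha-\beta)\mathcal Y$ in powers of $\alpha+\beta$ and $\lambda$. The residue sends $(\alpha+\beta)^{2k}$ to $\binom{2k}{k}\lambda^k$, and sends odd or negative powers to zero. Up to constants,
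\begin{equation}
\Res_0\varpi\mathcal Y=\lambda u_2+\lambda^2\big[u_2u_3+2u_2^2-2u_3-u_4-p_3-2p_2+(1+4\zeta_2)p_1\big]+\dots
\end{equation}
The Legendre equation gives the coefficients as harmonic polylogarithms of $x$:
\begin{gather*}
p_1=H_{-1},\qquad p_2=H_{0,-1}-H_{-1},\qquad p_3'=\frac{H_{0,-1}+2}{1+x}-\frac{2H_{-1}}x,\\
u_2=H_0-1,\quad u_3=H_{-1,0}-2H_0+2+4\zeta_2,\quad u_4'=\frac{H_{-1,0}+5+4\zeta_2}{x}-\frac{3H_0}{1+x}.
\end{gather*}
At order $\lambda$ we find $\cB^{(0)}=1/x$.

The series in (\ref{weak}) starts with $-2\lambda^2S_2$, where $S_k=\sum_{m\ge1}(2m+1)Q_m/[m(m+1)]^k$. We have $S_0=1/(2x)-Q_0$ and $L_xS_k=S_{k-1}$. Imposing the decay $S_k=O(x^{-2})$ gives $S_1=-\frac12{\rm Li}_2(-1/x)-Q_0$ and $-2pS_2'=x\,{\rm Li}_2(-1/x)+1$. Adding the two parts,
\begin{equation}
\cB^{(1)}=\frac{\log^2x+4\zeta_2+{\rm Li}_2(-x)+{\rm Li}_2(-1/x)}{1+x}=\frac{\log^2x+\pi^2}{2(1+x)} .
\end{equation}
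This is the known $D=6$ box.

\subsection{Large orders}

Fix $\lambda_0\in(0,\frac9{16}]$. For $\lambda$ near $\lambda_0$, replace the circle in (\ref{main}) by a slightly larger fixed one. By (\ref{W}), each zero that is crossed now contributes $W_J$ in place of $\mathcal T$. The new integral and the remaining terms are analytic at $\lambda_0$.

For $\lambda_0<\frac9{16}$, (\ref{thr}) shows that only $J=0$ is crossed, and $\partial_xW_0=0$. Hence $\cA$ is analytic for all $\lambda\notin[\frac9{16},\infty)$. At $\lambda_0=\frac9{16}$ there is also the term
\begin{equation}
\partial_xW_1=-\frac{256\,\mu\,(1-\mu^2)\cos^2\pi\mu}{\pi^2(5-4\mu^2)(1-4\mu^2)},\qquad\lambda=\frac9{16}-\frac52\mu^2+\mu^4 .
\end{equation}
It has a square root branch point, so the radius of convergence is exactly $9/16$. Darboux's method then gives, at any fixed $x\notin(-\infty,0]$,
\begin{equation}\label{large}
\cB^{(l)}(x)=\frac{96}{5\pi^{5/2}}\sqrt{\frac25}\;\Big(\frac{16}9\Big)^{l+1}l^{-3/2}\,\big(1+O(1/l)\big).
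\end{equation}
The leading term does not depend on the angle.

For comparison, the forward values in \cite{Kaz} are $2.052$, $2.426$, $3.130$ for $l=4,5,6$. Their ratios to the leading term of (\ref{large}) are $1.33$, $1.24$, $1.18$, which is consistent with a correction of order $1/l$.

\section{The amplitude at strong coupling}

Fix $x>0$ and $0<\arg g<\pi/2$, and let $|g|\to\infty$. This covers every ray in the $\lambda$ plane except the cut. Put $A=a+\frac12$, $B=b+\frac12$, $n=A+B$ and
\begin{equation}
q(A)=\frac{\cot\pi A}{\pi}\,Q_{-A-1/2},\qquad
\Omega=-\varpi\,\frac{\sin\pi(A-B)}{\sin\pi n}\,q(A)q(B).
\end{equation}
Then $P_a=q(A)+q(-A)$ and $R_a=\sin2\pi A\,[q(A)-q(-A)]$. Substituting in (\ref{Y}) and (\ref{main}),
\begin{equation}
\varpi\mathcal Y=-\frac12\sum_{\pm,\pm}\Omega(\pm A,\pm B),\qquad\mathcal T=-\Res_{(-A,-B)}\Omega .
\end{equation}
The form $\Omega$ is odd under $A\leftrightarrow B$. So the whole bracket in (\ref{main}) equals $-(4\pi i)^{-1}\int\Omega$ over one contour. It is the lift of the circle to the $(A,B)$ curve, pulled outwards and inwards around all poles at negative integer $n$.

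This contour splits into four paths, passing through $A=B\approx\gamma$ with $\gamma\in\{\pm g,\pm ig\}$. For $\gamma=g$ the path lies in $\im n>0$, and we write
\begin{equation}\label{split}
-\frac{\sin\pi(A-B)}{\sin\pi n}=\frac{e^{2\pi iA}-e^{2\pi iB}}{1-e^{2\pi in}} .
\end{equation}
The two terms give equal integrals. For $\re A>0$ we have $q(A)\simeq e^{A\xi}(2\pi A\sinh\xi)^{-1/2}$. With $A\simeq\gamma e^w$ and $B\simeq\gamma e^{-w}$, the exponent of the first term is
\begin{equation}\label{E}
E=A(\xi+2\pi i)+B\xi=Z\cosh(w-w_0),\qquad Z=2\gamma\Lambda,
\end{equation}
where $e^{w_0}=\xi/\Lambda$ and
\begin{equation}
\Lambda=\sqrt{\xi(\xi+2\pi i)} .
\end{equation}

At the saddle $w_0$ we have $\varpi=-8\pi i\gamma^2(\xi+i\pi)\Lambda^{-2}dw$. The Gaussian integral is $i\sqrt{2\pi/Z}\,e^Z$, and $\partial_x$ supplies the factor $4\gamma(\xi+i\pi)/(\Lambda\sinh\xi)$. The saddle therefore contributes to $\cA$ the amount
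\begin{equation}
T(\gamma)=\frac{8i\,\gamma^{3/2}(\xi+i\pi)^2}{\sqrt\pi\,\Lambda^{7/2}\sinh^2\xi}\;e^{2\gamma\Lambda},
\end{equation}
with principal branches. The path with $\gamma=-ig$ is the complex conjugate of the path with $\gamma=i\bar g$. Appendix C justifies the deformation to these saddles and bounds all other contributions. The result is
\begin{equation}\label{strong}
\boxed{\;\cA=T(g)+\overline{T(i\bar g)}+O\Big(\frac{|T(g)|+|T(i\bar g)|}{|g|}\Big)\;}
\end{equation}
Since $0<\arg\Lambda<\pi/4$, at least one of the two terms grows exponentially. For negative $\lambda$ they are complex conjugates, and the amplitude oscillates as it grows.

\section{Relations to earlier results}

The bracket in (\ref{W}) is an associated Legendre polynomial, equal to $\sum_{k=0}^JP_kP_{J-k}/(a-k)$ \cite{Bar}. Up to normalisation, $W_J$ is therefore the term of the spin sum of \cite{Kor,BIMS}. For $x>0$ it has a part growing like $e^{J\xi}$ and a part decaying like $e^{-J\xi}$. Eq.~(\ref{main}) omits the growing part, doubles the decaying part and adds the integral over the circle. No summation prescription is needed.

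The constant $W_0$ gives a further check. At the root $a\approx ig^2$,
\begin{equation}
W_0=i\Big[g^2+\Big(\frac32+\frac{\pi^2}3\Big)g^6+\Big(-\frac{49}8+\frac{\pi^2}6+\frac{2\pi^4}{45}\Big)g^{10}+\dots\Big].
\end{equation}
Up to normalisation, this is the part of the $D=4$ amplitude that is odd in $g^2$, eq.~(3.12) of \cite{Kor}.

At large $x$ we have $T(g)\propto x^{2g-2}(\log x)^{-3/2}$, in agreement with the Regge limit of \cite{Kor,BIMS}. At fixed angle, (\ref{strong}) disagrees with \cite{BIMS}, whose formula has the exponential dependence
\[
\exp\big(2g\sqrt{\pi^2+\xi^2}\big)\Big/\sin\big(2\pi g\xi/\sqrt{\pi^2+\xi^2}\big).
\]
The saddle was located there without the factor $1/\sin\pi J$. Off the real axis this factor is itself exponential in $g$. Including it shifts $\xi$ to $\xi+i\pi$, and $\pi^2+(\xi+i\pi)^2=\Lambda^2$. The difference is largest at small $\xi$, where the growth rate in (\ref{strong}) tends to zero while the earlier one tends to $2\pi\re g$.

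\section{Conclusions}

We have derived the convergent representation (\ref{main}) for the sum of on-shell $D=6$ box ladders. It determines each loop order through (\ref{weak}), the large order behaviour (\ref{large}) and the strong coupling limit (\ref{strong}).

We have not derived the angle-independent term of the $D=4$ amplitude, which involves the double-trace couplings. We have also established (\ref{strong}) only for $x>0$, and its extension to physical angles requires a study of the Stokes lines. The argument of Section 3.2 uses little beyond planarity, convergence and conformal covariance, so it may be useful for other on-shell fishnet graphs.

\appendix

\section{Sums of Legendre functions}

\paragraph{Singularities.}
Call a function \emph{logarithmic} if it has the following two properties. It continues along every path in $\mathbb C\setminus\{0,-1\}$. Near $0$, $-1$ and $\infty$, on every sheet, it is a polynomial in the logarithm of the local coordinate with holomorphic coefficients.

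If $L_xu$ is logarithmic, apart from a possible factor $1/x$ at $0$, then two integrations show that $u$ is logarithmic. By induction, the Taylor coefficients in $\epsilon$ of $P_\epsilon$, $Q_\epsilon$ and $R_\epsilon$ are logarithmic.

At a positive order in $\lambda$, the sums $\Sigma_{e,o}[f]$ are finite combinations of
\[
S_{k,\varphi}=\sum_{m\ge1}\Res_m\,\alpha^{-k}\varphi\,Q_a\,d\alpha,\qquad k\ge1,
\]
where $\varphi$ is a polynomial in $\cot\pi a$. They obey $L_xS_{k,\varphi}=S_{k-1,\varphi}$. The recurrence $2x(2a+1)Q_a=(a+1)(Q_{a+1}-Q_a)-a(Q_a-Q_{a-1})$ telescopes to give
\begin{equation}\label{tel}
S_{0,\varphi}=-\Res_{\epsilon=0}\,\varphi(\epsilon)\big[(1+\epsilon)Q_\epsilon+(1+x)\partial_xQ_\epsilon\big]d\epsilon .
\end{equation}
Hence all $S_{k,\varphi}$ with $k\ge1$ are logarithmic.

\paragraph{Proof of (\ref{lemma}).}
For $\re a\ge-\frac12$ we use the standard bound $Q_a=O(|a|^{-1/2}|e^{-a\xi}|)$. It holds up to both edges of the cut $-1<x<0$, where $\xi=\pm i\vartheta$ with $0<\vartheta<\pi$. The terms of $S_{k,\varphi}$ are then $O(m^{-3/2})$, so boundary values can be taken term by term. On the cut,
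\[
Q_a(x+i0)-Q_a(x-i0)=-i\pi P_a .
\]
For any $u$, the function $(M-1)u$ is determined by its value at $x-i0$, which is $u(x+i0)-u(x-i0)$.

For $\Sigma_e$ this jump is $-i\pi\sum_{m\ge1}\Res_m\varpi fP_a/\cN$. The form is single-valued in $\alpha$. On the circles $|a+\frac12|\in\mathbb N$ it is $o(1)\,d\alpha/\alpha$, because each power of $\lambda$ comes with a factor $1/\alpha$. Its residues in the $\alpha$ plane thus add up to zero, which gives the first line of (\ref{lemma}).

For $\Sigma_o$ we insert (\ref{R}) at $x-i0$. The jump becomes
\[
-4i\Sigma_e[\sigma_bf]+i\pi\sum_{m\ge1}\Res_m\,\varpi f\Big(\frac{R_a}\cN-2iP_a\Big),
\]
where the added term $2iP_a$ has no poles at $m\ge1$. Up to terms damped by $e^{-2\pi|\im a|}$, the bracket is $\frac4\pi Q_a(x-i0)$ for $\im a>0$ and $\frac4\pi Q_a(x+i0)$ for $\im a<0$. In both cases it is $O(|a|^{-1/2})$ on the circles. The sum over $m\ge1$ is again $-\Res_0$, which gives the second line. The formulas for $M^{-1}$ follow by exchanging the two edges of the cut.

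\section{Proof of the position space formula}

Let $\hat\cG_r=\cD F_r$ and $\hat G_r=\hat\cG_r/(x_{12}^4x_{34}^4)$. We show that $\hat G_r=G_r$. At $\lambda=0$, (\ref{tel}) gives $\Xi=1/x-2Q_0(x)$. Then $\hat\cG_0=(xy)^{-2}=\cG_0$.

\paragraph{Differential equation.}
Put $\delta=x-y$, $L_\pm=L_x\pm L_y$ and $D_\pm=p(x)\partial_x\pm p(y)\partial_y$. Then $\cD=\delta^{-1}L_-\delta^{-1}$. The $D=6$ conformal Casimir is $\mathcal C=L_++4\delta^{-1}D_-$. From $[L_x,p\partial_x]=p'L_x$ and $D_-D_+=p(x)L_x-p(y)L_y$ one obtains the dimension shift relation (compare \cite{DO})
\begin{equation}\label{inter}
\mathcal C\,\cD=\cD\,(L_+-6).
\end{equation}
Let each of $u,v$ be $P$ or $Q$. The relations $2pu_a'=a[(1+2x)u_a-u_{a-1}]$ and $2pu'_{a-1}=a[u_a-(1+2x)u_{a-1}]$ give
\begin{equation}\label{ker}
\cD\big[u_a(x)v_{a-1}(y)-u_{a-1}(x)v_a(y)\big]=0 .
\end{equation}

By (\ref{R}), after $b\to-1-b$ where necessary, each residue in $F$ is a multiple of $Q_a(x)Q_b(y)-Q_b(x)Q_a(y)$ with $a-b$ a positive integer. For $a-b=1$, $\cD$ annihilates it. Otherwise its image is a Casimir eigenfunction by (\ref{inter}), and behaves as $x^{-a-1}y^{-b-3}$ for $y\gg x\gg1$. It is therefore a multiple of the conformal block of dimension $a+b+4$ and spin $a-b-2$.

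The invariant operator $x_{12}^4\Box_1\Box_2$ acts on a block by a scalar. We read this scalar off from the leading term, which is $(x_{12}^2)^{b+1}$ times a harmonic polynomial of degree $a-b-2$. It equals $16\alpha\beta=16\lambda$. Hence, at separated points,
\begin{equation}\label{pde}
\Box_1\Box_2\hat G_r=16\,\hat G_{r-1}/x_{12}^4 .
\end{equation}

\paragraph{Single-valuedness.}
On $y=\bar x$ there is no monodromy around $\infty$, because $a-b$ is an integer. Around $0$, (\ref{mon}) and (\ref{lemma}) give
\begin{gather*}
(M_x-1)F=-4\pi i\Big(\Sigma_e[\sigma_bP_b(y)](x)-(x\leftrightarrow y)\Big)+\pi^2\Res_0\,\varpi\mathcal Z(x,y),\\
\mathcal Z(x,y)=i\,\frac{P_a(x)R_b(y)-R_a(x)P_b(y)}{\cN}-2P_a(x)P_b(y).
\end{gather*}
Since $F$ is antisymmetric,
\[
(M_x-M_y)F=\pi^2\Res_0\,\varpi\,[\mathcal Z(x,y)+\mathcal Z(y,x)].
\]
The function $\mathcal Z$ is invariant under $(a,x)\leftrightarrow(b,y)$. The map $a\leftrightarrow b$ preserves $\varpi$ and sends $|a|=\frac14$ to $|b|=\frac14$ with reversed orientation. So the right side is $\pi^2$ times the sum of the residues of $\varpi\mathcal Z(x,y)$ between these two circles.

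The only poles there are the two points $a=-b$, which the map exchanges. By (\ref{R}) their residues add up to a multiple of
\[
P_a(x)Q_{a-1}(y)-Q_a(x)P_{a-1}(y)+(x\leftrightarrow y).
\]
By (\ref{ker}), $\cD$ annihilates this. The loops around $0$ and $\infty$ generate all loops, so $\hat\cG_r$ is single-valued.

\paragraph{Local behaviour.}
By Appendix A and single-valuedness, near $x=y=0$ we have $xy\,\delta^3\hat\cG_r=\sum_kh_k\log^k(xy)$ with holomorphic $h_k$. On $x=y>0$ the function $\hat\cG_r$ is regular, because $F$ is antisymmetric. The powers of the logarithm are independent, so $\delta^3$ divides each $h_k$.

By continuation along the diagonal, $\hat\cG_r$ is then regular on $-1<x=y<0$. The same argument applies at $-1$ and at $\infty$. We conclude that $\hat G_r$ is smooth at separated points. For $r\ge1$, and up to logarithms, it is $O(1)$ as $x_{12}\to0$ and $O(|x_{ij}|^{-2})$ as $x_{ij}\to0$ for $i\in\{1,2\}$, $j\in\{3,4\}$. These expansions may be differentiated.

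\paragraph{Uniqueness.}
As a function of $x_1$, $\Box_2\hat G_r$ has singularities of order at most $|x_{1i}|^{-2}$ times logarithms, and it vanishes at infinity. For harmonic functions in six dimensions such singularities are removable. By Liouville's theorem, $\Box_2\hat G_r$ is therefore the Newton potential of the right side of (\ref{pde}).

The same reasoning in $x_2$ recovers $\hat G_r$ from $\Box_2\hat G_r$. Since $\Box\,|x|^{-4}=-4\pi^3\delta^6(x)$, we obtain the recursion (\ref{rec}) with a convergent integral. Induction on $r$ proves (\ref{G}).

\section{Strong coupling estimates}

In this appendix the bounds hold up to powers of $|g|$, $|A|$ and $|B|$, and so also apply to the $x$ derivative. All contours keep a fixed distance from the poles. The standard Legendre asymptotics give $q(A)=O(e^{\xi\re A})$ away from the integers. The residues of $q$ at $A=\pm k$ are $O(e^{-k\xi})$.

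\paragraph{Truncation.}
Fix a large $K$. Write the terms of (\ref{main}) with $J>K|g|$ as a contour integral of the second form in (\ref{weak}). The contour can be taken in $\re a>K|g|/2$, $|\im a|\le|g|$. On it the integrand is $O(e^{C|g|-\xi\re a})$ with $C$ independent of $K$. This tail is thus exponentially small for large $K$.

In the remaining region the curve consists of two cylinders, on which $A,B=\gamma e^{\pm w}+O(1/|g|)$. The lines of real $n$ cut them into four strips, one for each $\gamma$. Each of the four paths crosses its strip in the direction of increasing $\im w$, and has both ends at $n\approx-K|g|$. By complex conjugation it is enough to treat $\im\gamma>0$, where the strip is $\im n>0$. Put $\theta=\arg\gamma$.

\paragraph{The case $\theta>\pi/2$.}
Move the path onto the half line $n\in2\gamma-\mathbb R_+$, and join it to the end points along $\re n\approx-K|g|$. On the half line $\im A$ and $\im B$ are positive and $\re n<0$, so the integral is exponentially small. The poles crossed have $A$ or $B$ equal to $-k$ with $k\ge|g|-O(1)$. Their residues are $O(e^{\xi(|g|^2/k-k)})=O(1)$.

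\paragraph{The case $\theta<\pi/2$.}
Let $\psi=\arg\Lambda$ and $w-w_0=u+iv$. The steepest descent path of (\ref{E}) is
\[
\tan\frac v2=\cot\frac{\theta+\psi}2\,\tanh\frac u2 .
\]
On this path
\[
\xi\im n=|Z|\sin(\theta+\psi)-2\pi\re A,\qquad2\pi|A|=|Z|\,e^u\sin\psi\cos\psi .
\]
Hence $\im n>0$ for $u\le0$. If $u>0$ and $\im A\le0$, then $v\le\psi-\theta$. This gives $e^u\le\cos\theta/\cos\psi$, and again $\im n>0$.

So the path can reach the boundary of the strip only after the saddle, and only where $\im A>0$. If it does, we continue just inside that boundary towards negative $n$. There
\[
\re E=\xi n-\pi\big|\im\sqrt{n^2-4\gamma^2}\big| .
\]
This decreases as $n$ decreases to $0$, and it is negative for $n\le0$. On the arcs that join the path to its end points $\re E<0$, if $K$ is large. Thus $\re E\le\max(\re Z,0)$ on the whole new path. If $\re Z>0$, the maximum is attained only at the saddle, where $\re A$ and $\re B$ are positive.

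The deformation crosses poles at $A=k$ or $B=k$. Here $k$ lies between $|g|$ and the value $k_0\propto|g|$ at which the new path meets the corresponding real axis. On these axes $\re E=c/k+\xi k$ with $c\le\xi|g|^2$, and the residues are $O(e^{c/k-\xi k})$. If $c\le0$, this exponent is negative. If $c>0$, it is monotone in $k$, it is at most $0$ at $k=|g|$, and it is at most $\max(\re Z,0)-2\xi k_0$ at $k=k_0$.

Laplace's method now shows that this path contributes $T(\gamma)(1+O(1/|g|))$, plus terms of at most polynomial growth. One of $T(g)$ and $T(i\bar g)$ grows exponentially, so (\ref{strong}) follows.

\end{document}
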